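# Karp's Liouville theorem on graphs: arbitrary jumps and optimal growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua and Jost proved that a nonconstant nonnegative subharmonic function on a weighted graph satisfies $R^{-2}\sum_{B_R}f^q\mu\to\infty$ for every $q>1$. Hua and Keller strengthened this to Karp's integral test, for intrinsic metrics of finite jump size. We prove an integral test with no restriction on the jumps. It contains a boundary term, whose weight we show to be optimal. Karp's test in its original form holds when the jumps grow at most linearly, and it fails under every superlinear bound. In the setting of Hua and Jost, we determine exactly which sequences occur as the sums of $f^q\mu$ over spheres, and exactly which nondecreasing functions can replace $t^q$. We also prove a sharp inequality covering the endpoints $L^1$ and $L\log L$. All results hold for the $p$-Laplacian, $1<p<\infty$.

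## 1. Introduction

### 1.1. Setting

A *graph* consists of a countably infinite set $X$, a measure $m:X\to(0,\infty)$, and a symmetric function $b:X\times X\to[0,\infty)$ with $\mu(x):=\sum_y b(x,y)<\infty$ for all $x$. We write $x\sim y$ if $b(x,y)>0$, and put $\operatorname{Deg}=\mu/m$. Graphs are assumed connected. They may have loops and need not be locally finite. A *ray* is an infinite sequence $x_0\sim x_1\sim\cdots$ of distinct vertices.

Fix $p\in(1,\infty)$ and put
$$\alpha=\frac1{p-1},\qquad p'=p\alpha=1+\alpha .$$
The ordinary Laplacian is the case $p=p'=2$, $\alpha=1$. A function $f:X\to\mathbb R$ is *$p$-subharmonic* if, for every $x$,
$$\sum_y b(x,y)\,|f(y)-f(x)|^{p-1}\operatorname{sgn}(f(y)-f(x))\ge0 ,$$
and the sum converges absolutely. It is *$p$-harmonic* if equality holds everywhere. If $h$ is $p$-harmonic and nonconstant, then $|h|$ is $p$-subharmonic and nonconstant. So all Liouville theorems below apply to $p$-harmonic functions of arbitrary sign.

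A pseudometric $\rho:X\times X\to[0,\infty)$ is *$p$-intrinsic* if
$$\sum_y b(x,y)\rho(x,y)^p\le m(x)\qquad(x\in X).$$
Its *jump size* is $\sup_{x\sim y}\rho(x,y)$. Fix $o\in X$ and write
$$\rho(x)=\rho(o,x),\qquad B_r=\{x:\rho(x)\le r\},\qquad \partial B_r=\{y\notin B_r: y\sim x\text{ for some }x\in B_r\}.$$
By the *normalized setting* we mean that the graph is locally finite, $m=\mu$, and $\rho$ is the combinatorial distance. This distance is $p$-intrinsic for every $p$.

A *gauge* is a nondecreasing function $\Phi:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$. For a gauge $\Phi$, a number $a>0$ and a function $f\ge0$, put
$$H(a)=\int_a^\infty\Phi(t)^{-\alpha}\,dt,\qquad v(r)=\sum_{x\in B_r}\Phi(f(x))\,m(x).$$
We call $\Phi$ *admissible* if $H(1)<\infty$. Thus $t^q$ is admissible exactly when $q>p-1$. For $p=2$, the gauge $t\log^\eta(e+t)$ is admissible when $\eta>1$.

We use the conventions $1/0=\infty$ and $1/\infty=0$. The notation $\int^\infty g=\infty$ means that $\int_R^\infty g=\infty$ for every $R>0$, and $\int^\infty g<\infty$ is its negation.

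### 1.2. Previously known results

In this subsection $p=2$ and $\Phi(t)=t^q$ with $q>1$.

The $L^q$ Liouville theorem on complete manifolds is due to Yau [Y], and its quantitative form to Karp [Ka]. Early versions for graphs appear in [HS, RSV]. Hua and Jost [HJ, Theorem 1.1] proved that, in the normalized setting, every nonconstant nonnegative subharmonic function satisfies $v(R)/R^2\to\infty$. They also showed that this fails for $q=1$.

To my knowledge, the strongest result of this kind for graphs is the following.

**Theorem** (Hua–Keller [HK, Theorem 1.1]). *Let $\rho$ be a $2$-intrinsic pseudometric of finite jump size, and let $\operatorname{Deg}$ be bounded on every ball. Then every nonnegative subharmonic function with $\int^\infty r\,v(r)^{-1}dr=\infty$ is constant.*

The 2026 survey [KLS] takes its form of Karp's theorem from [HK]. The extension to regular Dirichlet forms [HKLS, Theorem 1.3] also assumes finite jump size. That assumption is known to be unnecessary under the much stronger hypothesis $f\in\ell^q(X,m)$; see [KLW, Theorem 12.15].

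### 1.3. New results: arbitrary jumps

Our only geometric assumption is the following completeness condition:

$$\sum_n\Big(\rho(x_n,x_{n+1})+\operatorname{Deg}(x_n)^{-1/p}\Big)=\infty\quad\text{for every ray }(x_n). \tag{C}$$

It holds if $\operatorname{Deg}$ is bounded on balls, because a ray of finite length stays in a ball. It also holds, whatever the degrees are, if every ray has infinite length.

**Theorem 1.** *Let $\rho$ be $p$-intrinsic and satisfy* (C), *and let $\Phi$ be an admissible gauge. Let $f\ge0$ be $p$-subharmonic, and put*
$$W(r)=v(r)+\sum_{y\in\partial B_r}\Phi\!\left(\Big(\frac r{\rho(y)}\Big)^{p'}f(y)\right)m(y).$$
*If*
$$\int^\infty\Big(\frac r{W(r)}\Big)^{\alpha}dr=\infty,$$
*then $f$ is constant.*

For $p=2$ and $\Phi(t)=t^q$, the hypothesis reads
$$\int^\infty\frac{r\,dr}{\sum_{B_r}f^qm+\sum_{\partial B_r}(r/\rho)^{2q}f^qm}=\infty .$$
The boundary term can be dropped in two general situations.

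**Corollary 2.** *Let $\rho$, $\Phi$ and $f$ be as in the first two sentences of Theorem 1. Then $f$ is constant in each of the following cases.*

*(i) There is $K$ with $\rho(x,y)\le K(1+\rho(x))$ for all $x\sim y$, and $\int^\infty (r/v(r))^\alpha dr=\infty$.*

*(ii) $\Phi(t)=t^q$ with $q>p-1$, and there are $\beta<p'q$ and a positive function $V$ with $\int^\infty(r/V(r))^\alpha dr=\infty$ such that, for large $r$, we have $v(r)\le V(r)$ and $V(r)/r^\beta$ is nonincreasing.*

Part (i) contains the Hua–Keller theorem, and hence the Hua–Jost theorem. Part (ii) assumes nothing about the jumps. For example, when $p=2$ it shows that $\sum_{B_r}f^qm=O(r^2\log r)$ forces $f$ to be constant.

The next theorem shows that the boundary weight in Theorem 1, the linear bound in (i), and the strict inequality $\beta<p'q$ in (ii) are all optimal.

**Theorem 3.** *Let $\Phi(t)=t^q$ with $q>p-1$, and put $\gamma=p'q$. In each of (a) and (b) there are a locally finite tree, a $p$-intrinsic path metric with finite balls, and a nonconstant $p$-harmonic function $h$ such that the stated properties hold with $f=|h|$.*

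*(a) Let $\omega:[0,\infty)\to[1,\infty)$ be any nondecreasing unbounded function. Let $\kappa:[1,\infty)\to[0,\infty)$ be any nonincreasing function with $\liminf_{t\to\infty}t^\gamma\kappa(t)=0$. The example can be chosen so that $\rho(x,y)\le\omega(\rho(x))(1+\rho(x))$ for all $x\sim y$, and so that*
$$W_\kappa(r):=v(r)+\sum_{y\in\partial B_r}\kappa\big(\rho(y)/r\big)f(y)^qm(y)$$
*satisfies $\liminf_{r\to\infty}W_\kappa(r)/r^p=0$ and $\int^\infty(r/W_\kappa(r))^\alpha dr=\infty$.*

*(b) There is a nondecreasing function $V\ge v$ such that $V(r)/r^\gamma$ is nonincreasing and $\int^\infty(r/V(r))^\alpha dr=\infty$.*

Theorem 1 corresponds to $\kappa(t)=t^{-\gamma}$. Taking $\kappa=0$ in (a) shows that the Hua–Keller theorem becomes false if its jump hypothesis is simply deleted.

### 1.4. New results: the normalized setting

In the setting of [HJ], balls can be replaced by spheres. Put
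$$s_n=\sum_{x:\ \rho(x)=n}\Phi(f(x))\,\mu(x).$$

**Theorem 4.** *In the normalized setting, let $f\ge0$ be $p$-subharmonic and nonconstant. There are $a,I>0$ and an integer $n_0\geq 0$, all independent of $\Phi$, with the following properties.*

*(i) For every admissible gauge,*
$$\sum_{n>n_0}s_n^{-\alpha}\le I^{-\alpha}H(a)<\infty .$$

*(ii) Let $\Phi$ be a gauge, admissible or not, such that $\Phi(t)/t^{p-1}$ is nondecreasing. For every set $J$ of $N$ integers larger than $n_0$,*
$$\sum_{n\in J}s_n^{-\alpha}\le I^{-\alpha}\int_a^{ae^N}\Phi(t)^{-\alpha}dt .$$

**Theorem 5.** *Let $\Phi$ be a gauge. In each of (a)–(c) there are a graph in the normalized setting and a nonconstant $p$-harmonic function $h$ such that the stated property holds with $f=|h|$.*

*(a) Given positive numbers $\sigma_n$ with $\sum_{n\ge1}\sigma_n^{-\alpha}<\infty$, one can have $s_n=\sigma_n$ for all $n\ge1$.*

*(b) If $\Phi$ is not admissible, one can have $\liminf_{R\to\infty} v(R)/R^p=0$.*

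*(c) One can have $\sum_{n=1}^Ns_n^{-\alpha}\ge 4^{-\alpha}e^{-1}\int_e^{e^{N+1}}\Phi(t)^{-\alpha}dt$ for all $N\geq1$.*

To compare these statements with the earlier ones, use Hölder's inequality in the form
$$N^p\le\Big(\sum_{n\in J}s_n\Big)\Big(\sum_{n\in J}s_n^{-\alpha}\Big)^{p-1}. \tag{1}$$
For integers $R>n_0$ it gives $(R^p/v(2R))^\alpha\le\sum_{R<n\le2R}s_n^{-\alpha}$. Hence Theorem 4(i) implies $v(R)/R^p\to\infty$. Summing over $R=2^j$ shows that it also implies $\int^\infty(r/v(r))^\alpha dr<\infty$.

Theorem 4(i) is strictly stronger than these consequences. For $p=2$, it shows that $f$ is constant as soon as $s_n\le n$ for all even $n\geq 2$, however large the other $s_n$ are.

Theorems 4 and 5 together give the following picture.

* **The possible growth is completely determined.** For admissible $\Phi$, a positive sequence $(s_n)_{n\ge1}$ comes from a nonconstant nonnegative $p$-subharmonic function on some graph if and only if $\sum s_n^{-\alpha}<\infty$.
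* **The possible gauges are completely determined.** The Hua–Jost theorem holds with $\Phi(f)$ in place of $f^q$ if and only if $\int_1^\infty dt/\Phi(t)<\infty$.
* **There are growth bounds at the endpoint.** Let $p=2$ and $\Phi(t)=t\log^\eta(e+t)$. By Theorem 4(ii) and (1), for some $c>0$ and all large $R$,
$$v(R)\ge cR^{1+\eta}\quad(0\le\eta<1),\qquad v(R)\ge \frac{cR^2}{\log R}\quad(\eta=1).$$
The example proving Theorem 5(c) has $v(R)=O(R^{1+\eta})$, so the exponent $1+\eta$ is optimal.

### 1.5. Method and credit

Decomposing a flow into random paths is classical; see [LP, Chapter 3]. Gu, Hao, Huang and Sun [G1, G2] recently combined such a decomposition of Green function currents with one-dimensional estimates and Jensen's inequality to study Lane–Emden inequalities. We follow this scheme, but apply it to the current of $f$ itself. The main new ingredient is Lemma 8, which handles edges of arbitrary length.

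The form of Theorem 4(i) is modelled on the recurrence criterion of Nash-Williams [NW] and on the spherical conditions of Rigoli and Setti [RS] for manifolds. On manifolds, the condition $\int^\infty dt/\Phi<\infty$ goes back, as far as I know, to Nadirashvili [N].

## 2. A random ray along which $f$ increases

In Sections 2–4, except in the proof of Corollary 2, $f\ge0$ is a nonconstant $p$-subharmonic function. For a ray $(x_n)$ we write
$$f_n=f(x_n),\qquad \delta_n=f_{n+1}-f_n .$$

**Lemma 6.** *There are a vertex $x_0$ with $a:=f(x_0)>0$, a number $I>0$, and a random ray $(x_n)_{n\ge0}$ starting at $x_0$, with the following properties. All $\delta_n$ are positive, and for every $w:X\times X\to[0,\infty)$,*
$$\mathbb E\sum_{n\ge0}w(x_n,x_{n+1})\,\delta_n^{1-p}\le\frac1I\sum_{(x,y):\,f(y)>f(x)}b(x,y)\,w(x,y). \tag{2}$$

*Proof.* Put
$$\theta(x,y)=b(x,y)\,(f(y)-f(x))_+^{p-1},\qquad\theta^+(x)=\sum_y\theta(x,y),\qquad\theta^-(x)=\sum_y\theta(y,x).$$
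That $f$ is $p$-subharmonic means exactly that $\theta^-\le\theta^+<\infty$.

The graph is connected and $f$ is nonconstant, so there are neighbours $z\sim x_0$ with $f(x_0)>f(z)\ge0$. Put $I=\theta^+(x_0)$. Then $I\ge\theta^-(x_0)>0$.

Let $Y=\{x:\theta^+(x)>0\}$. If $\theta(x,y)>0$, then $\theta^+(y)\ge\theta^-(y)>0$, so $y\in Y$. Hence $\theta(x,y)/\theta^+(x)$ is a transition matrix on $Y$. Let $(x_n)$ be the associated Markov chain started at $x_0$. The function $f$ increases strictly at each step, so $(x_n)$ is a ray.

Let $g_N(y)=\sum_{n=0}^N\mathbb P(x_n=y)$. We claim that $g_N\le\theta^+/I$ for all $N$. The chain never returns to $x_0$, so $g_N(x_0)=1=\theta^+(x_0)/I$. For $y\ne x_0$ we have $g_0(y)=0$ and, by induction,
$$g_{N+1}(y)=\sum_{x\in Y}g_N(x)\frac{\theta(x,y)}{\theta^+(x)}\le\frac{\theta^-(y)}I\le\frac{\theta^+(y)}I .$$
This proves the claim. It follows that
$$\sum_{n\ge0}\mathbb P(x_n=x,\ x_{n+1}=y)\le\frac{\theta(x,y)}I .$$
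Multiply by $w(x,y)(f(y)-f(x))^{1-p}$ and sum over the pairs with $f(y)>f(x)$ to obtain (2). ∎

Since $\Phi$ is nondecreasing, the random ray satisfies
$$\sum_{n\ge0}\delta_n\,\Phi(f_{n+1})^{-\alpha}\le\sum_{n\ge0}\int_{f_n}^{f_{n+1}}\Phi(t)^{-\alpha}dt\le H(a). \tag{3}$$

**Lemma 7.** *Let $\rho$ be $p$-intrinsic and satisfy* (C), *let $\Phi$ be admissible, and suppose that $v(r)<\infty$ for all $r$. Then $\sup_n\rho(x_n)=\infty$ almost surely.*

*Proof.* Put $\xi(x,y)=\max\{\rho(x,y),\operatorname{Deg}(y)^{-1/p}\}$ and $\xi_n=\xi(x_n,x_{n+1})$. Then $\sum_xb(x,y)\xi(x,y)^p\le2m(y)$ for every $y$.

Fix $R\in\mathbb N$ and apply (2) with $w(x,y)=\xi(x,y)^p\,\Phi(f(y))\,1_{B_R}(y)$. This gives
$$\mathbb E\sum_n\xi_n^p\,\Phi(f_{n+1})\,\delta_n^{1-p}\,1_{B_R}(x_{n+1})\le\frac{2v(R)}I<\infty .$$
So, almost surely on the event that the ray stays in $B_R$, Hölder's inequality and (3) give
$$\sum_n\xi_n\le\Big(\sum_n\xi_n^p\,\Phi(f_{n+1})\,\delta_n^{1-p}\Big)^{1/p}\Big(\sum_n\delta_n\,\Phi(f_{n+1})^{-\alpha}\Big)^{1/p'}<\infty .$$
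By (C), no ray has $\sum_n\xi_n<\infty$. Hence this event has probability zero for each $R$. ∎

## 3. Proof of Theorem 1 and Corollary 2

The following deterministic inequality is the core of the proof. The sequence $(r_n)$ in it need not be monotone, and its increments are unrestricted.

**Lemma 8.** *Let $\Phi$ be an admissible gauge. Let $(r_n)_{n\ge0}$ be an unbounded sequence in $[0,\infty)$, and let $0<f_0<f_1<\cdots$. Put $\delta_n=f_{n+1}-f_n$ and $\ell_n=r_{n+1}-r_n$. For $r>0$ let $\mathcal N(r)=\{n: r_n\le r,\ \ell_n>0\}$. For $n\in\mathcal N(r)$ put*
$$u_n(r)=\min\Big\{1,\frac r{r_{n+1}}\Big\}^{p'},\qquad w_n(r)=\ell_n^p\,\delta_n^{1-p}\Big[\Phi(f_n)+\Phi\big(u_n(r)f_{n+1}\big)\Big].$$
*Then $U(r)=\sum_{n\in\mathcal N(r)}w_n(r)$ satisfies*
$$\int_{2r_0}^\infty\Big(\frac r{U(r)}\Big)^\alpha dr\le2^{p'+2}H(f_0/2).$$

*Proof.* The function $\Psi(t)=\Phi(t/2)^{-\alpha}$ is nonincreasing on $(0,\infty)$. For $u\ge0$ we have $\max\{f_n,uf_{n+1}\}\ge\frac12(f_n+u\delta_n)$. Therefore
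$$w_n(r)^{-\alpha}\le\ell_n^{-p'}\,\delta_n\,\Psi\big(f_n+u_n(r)\delta_n\big). \tag{4}$$

For $n$ with $\ell_n>0$, let $\lambda_n(r)$ be the length of $[r_n,r_{n+1}]\cap[r/2,r]$. Let $r>2r_0$ and $s\in[r/2,r]$. The first index $n$ with $r_{n+1}>s$ satisfies $r_n\le s<r_{n+1}$, so it lies in $\mathcal N(r)$. Thus the intervals $[r_n,r_{n+1}]$ with $n\in\mathcal N(r)$ cover $[r/2,r]$. In particular $U(r)>0$. If $U(r)<\infty$, Hölder's inequality gives
$$\frac r2\le\sum_{n\in\mathcal N(r)}\lambda_n(r)\le U(r)^{1/p}\Big(\sum_{n\in\mathcal N(r)}\lambda_n(r)^{p'}w_n(r)^{-\alpha}\Big)^{1/p'} .$$
Raise this to the power $p'$ and use (4):
$$\Big(\frac r{U(r)}\Big)^\alpha\le2^{p'}\sum_{n\in\mathcal N(r)}\frac1r\Big(\frac{\lambda_n(r)}{\ell_n}\Big)^{p'}\delta_n\,\Psi\big(f_n+u_n(r)\delta_n\big). \tag{5}$$
This inequality is trivially true when $U(r)=\infty$.

Fix $n$ with $\ell_n>0$, and integrate the $n$-th summand in (5) with respect to $r$. The summand vanishes unless $r_n<r<2r_{n+1}$. We split this range in two.

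*The range $r_n<r<r_{n+1}$.* Here
$$\frac{\lambda_n(r)}{\ell_n}\le\frac{r-r_n}{r_{n+1}-r_n}\le\frac r{r_{n+1}},$$
so $(\lambda_n(r)/\ell_n)^{p'}\le u_n(r)$. The substitution $u=u_n(r)=(r/r_{n+1})^{p'}$ satisfies $u\,dr/r=du/p'$. Hence this range contributes at most
$$\frac1{p'}\int_0^1\delta_n\Psi(f_n+u\delta_n)\,du=\frac1{p'}\int_{f_n}^{f_{n+1}}\Psi(t)\,dt .$$

*The range $r_{n+1}\le r<2r_{n+1}$.* Here $u_n(r)=1$ and $\lambda_n(r)\le\ell_n$. Hence this range contributes at most
$$(\log2)\,\delta_n\Psi(f_{n+1})\le(\log 2)\int_{f_n}^{f_{n+1}}\Psi(t)\,dt .$$

Since $1/p'+\log2<2$, summing over $n$ gives
$$\int_{2r_0}^\infty\Big(\frac r{U(r)}\Big)^\alpha dr\le2^{p'+1}\int_{f_0}^\infty\Psi(t)\,dt=2^{p'+2}H(f_0/2).\qquad∎$$

**Proof of Theorem 1.** Let $f$ be nonconstant. We must show that $\int^\infty(r/W(r))^\alpha dr<\infty$. If $v(R)=\infty$ for some $R$, the integrand vanishes for $r\ge R$. So assume that $v$ is finite everywhere.

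Take the random ray of Lemma 6 and put $r_n=\rho(x_n)$. By Lemma 7, the hypotheses of Lemma 8 hold almost surely. Let $U(r)$ be the resulting random function.

Fix $r>2\rho(x_0)$ and define
$$F(x)=\begin{cases}\Phi(f(x)),&x\in B_r,\\ \Phi\big((r/\rho(x))^{p'}f(x)\big),&x\in\partial B_r,\\0,&\text{otherwise.}\end{cases}$$
Then $W(r)=\sum_xF(x)m(x)$. If $n\in\mathcal N(r)$, then $x_n\in B_r$, $x_{n+1}\in B_r\cup\partial B_r$ and $\ell_n\le\rho(x_n,x_{n+1})$. Hence
$$U(r)\le\sum_{n\ge0}\rho(x_n,x_{n+1})^p\,\big[F(x_n)+F(x_{n+1})\big]\,\delta_n^{1-p}.$$
Now apply (2). Each edge occurs with at most one orientation on the right side of (2), and $\rho$ is $p$-intrinsic. Therefore
$$\mathbb E\,U(r)\le\frac1I\sum_{x,y}b(x,y)\rho(x,y)^pF(x)\le\frac{W(r)}I .$$
The function $t\mapsto t^{-\alpha}$ is convex and decreasing, so Jensen's inequality gives $W(r)^{-\alpha}\le I^{-\alpha}\,\mathbb E[U(r)^{-\alpha}]$. By Tonelli's theorem and Lemma 8,
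$$\int_{2\rho(x_0)}^\infty\Big(\frac r{W(r)}\Big)^\alpha dr\le2^{p'+2}\,I^{-\alpha}H(a/2)<\infty .\qquad∎$$

**Proof of Corollary 2.** (i) For $r\ge1$ we have $\partial B_r\subset B_{(1+2K)r}$. Hence $W(r)\le v((1+2K)r)$, and Theorem 1 applies after a change of variable.

(ii) Put $\gamma=p'q$. By Tonelli's theorem, for large $r$,
$$W(r)\le\sum_x\Big(\frac r{\max\{r,\rho(x)\}}\Big)^{\gamma}f(x)^qm(x)=\gamma r^\gamma\int_r^\infty\frac{v(s)}{s^{\gamma+1}}\,ds\le\frac\gamma{\gamma-\beta}\,V(r).$$
The last step uses $v(s)\le V(s)\le V(r)(s/r)^\beta$ for $s\ge r$. Theorem 1 applies again. ∎

## 4. Proof of Theorem 4

Take $x_0$, $a$, $I$ and the random ray from Lemma 6, and put $n_0=\rho(x_0)$. Balls are finite, so the ray leaves every ball. Since $\rho$ changes by at most $1$ at each step, the ray meets every sphere $S_n=\{x:\rho(x)=n\}$ with $n>n_0$.

Let $k(n)$ be the least index with $x_{k(n)+1}\in S_n$. The indices $k(n)$, $n>n_0$, are distinct. Applying (2) with $w(x,y)=\Phi(f(y))1_{S_n}(y)$ gives
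$$\mathbb E\big[\Phi(f_{k(n)+1})\,\delta_{k(n)}^{1-p}\big]\le s_n/I .$$
In particular $s_n>0$. By Jensen's inequality,
$$I^\alpha s_n^{-\alpha}\le\mathbb E\big[\delta_{k(n)}\,\Phi(f_{k(n)+1})^{-\alpha}\big]. \tag{6}$$
Summing (6) over $n>n_0$ and using (3) proves (i).

For (ii), by (6) it suffices to show that, for any indices $k_1<\dots<k_N$,
$$\sum_{i=1}^N\delta_{k_i}\Phi(f_{k_i+1})^{-\alpha}\le\int_a^{ae^N}\Phi(t)^{-\alpha}dt. \tag{7}$$
By assumption, $\psi(t)=t\,\Phi(t)^{-\alpha}=(t^{p-1}/\Phi(t))^\alpha$ is nonincreasing. Put
$$\tau_i=\frac{\delta_{k_i}}{f_{k_i+1}}\in(0,1),\qquad T_i=\tau_1+\dots+\tau_i .$$
We have $\tau_i=1-f_{k_i}/f_{k_i+1}\le\log(f_{k_i+1}/f_{k_i})$. Since $(f_k)$ is increasing and $f_0=a$, it follows that $f_{k_i+1}\ge ae^{T_i}$. Also $T_N\le N$. So the left side of (7) equals
$$\sum_{i=1}^N\tau_i\,\psi(f_{k_i+1})\le\sum_{i=1}^N\tau_i\,\psi(ae^{T_i})\le\int_0^N\psi(ae^u)\,du=\int_a^{ae^N}\Phi(t)^{-\alpha}dt .\qquad∎$$

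## 5. Optimality

All examples but one use the following construction.

**The line associated with a sequence.** Let $0=f_0<f_1<\cdots$, and put $\delta_n=f_{n+1}-f_n$ and $b_n=\delta_n^{1-p}$. Take $X=\mathbb Z$ and $o=0$. For $n\ge0$, give the edges $\{n,n+1\}$ and $\{-n,-n-1\}$ the weight $b_n$. Define $h(\pm n)=\pm f_n$.

Then $b(j,j+1)\,(h(j+1)-h(j))^{p-1}=1$ for every $j\in\mathbb Z$. So $h$ is a nonconstant $p$-harmonic function. In the normalized setting, $f=|h|$ has
$$s_0=2\Phi(0)b_0,\qquad s_n=2\Phi(f_n)(b_{n-1}+b_n)\quad(n\ge1). \tag{8}$$

### 5.1. Proof of Theorem 3(a)

Along with $(f_n)$ we choose integers $0=r_0<r_1<\cdots$. Give the two edges of weight $b_n$ the length $r_{n+1}-r_n$, and let $\rho$ be the path metric. Then $\rho(\pm n)=r_n$, and balls are finite. Put
$$c_n=(r_{n+1}-r_n)^p\,b_n,\qquad m(0)=2c_0,\qquad m(\pm n)=c_{n-1}+c_n\quad(n\ge1).$$
With this measure $\rho$ is $p$-intrinsic.

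Start with $r_1=f_1=1$ and proceed in stages $k=1,2,\dots$. Suppose that before stage $k$ the sequences are defined up to index $j$. Let $L,t\ge2$ and $R>r_j$ be integers, to be chosen below, and put $T=Lt$. Stage $k$ consists of the following steps.

1. Take steps of length $1$ until the radius is $R$, raising $f$ by $1/R$ at each step. There are at most $R$ such steps, and each has $c_n=R^{p-1}$.
2. Take one step from radius $R$ to radius $TR$, raising $f$ by $T^{p'}$. This step has $c_n\le(TR)^pT^{-p}=R^p$.
3. Take one step of length $1$, raising $f$ by $1$. This step has $c_n=1$.

Let $LR/2\le r\le LR$, so that $R\le r<TR$. On $B_r$ we have $f\le f_j+1$. Hence
$$v(r)\le4(f_j+1)^q\Big(\sum_{n<j}c_n+2R^p\Big).$$
The set $\partial B_r$ consists of the two vertices $y$ of radius $TR$. They satisfy
$$f(y)\le(f_j+2)T^{p'},\qquad m(y)\le2R^p,\qquad\rho(y)/r\ge t .$$
Consequently there is a constant $A$, depending on the earlier stages but not on $L$, $t$ or $R$, such that
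$$W_\kappa(r)\le AR^p\big(1+L^\gamma t^\gamma\kappa(t)\big)\qquad(LR/2\le r\le LR).$$

We now choose the parameters in order. First choose $L$ with $2A(2/L)^p\le1/k$. Next choose $t$ with $L^\gamma t^\gamma\kappa(t)\le1$. An integer $t$ with this property exists because $\lceil s\rceil^\gamma\kappa(\lceil s\rceil)\le2^\gamma s^\gamma\kappa(s)$ for $s\ge1$. Finally choose $R>r_j$ with $\omega(R)\ge T$.

Then $W_\kappa(r)\le2AR^p\le r^p/k$ on $[LR/2,LR]$, and hence
$$\int_{LR/2}^{LR}\Big(\frac r{W_\kappa(r)}\Big)^\alpha dr\ge k^\alpha\log2 .$$
These intervals tend to infinity with $k$, which proves both assertions about $W_\kappa$.

The long edges of stage $k$ have length at most $TR\le\omega(R)R$, and their endpoints have radius at least $R$. All other edges have length $1$. So the required bound on the jumps holds. ∎

### 5.2. Proof of Theorem 3(b)

We use a tree with root $o$ in which every vertex of generation $n-1$ has $d_n$ children, where $d_1=2$. Put $\pi_0=1$ and $\pi_n=(d_1\cdots d_n)^{-1}$.

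Set $\rho(o)=0$. The other vertices will receive pairwise distinct radii $\rho(x)\in\{1,2,4,8,\dots\}$, increasing from parent to child. Put $f(x)=\rho(x)^{p'}$, and put $m=2\pi_n$ on generation $n$. For a vertex $y$ of generation $n$ with parent $x$, give the edge $\{x,y\}$ the length $\rho(y)-\rho(x)$ and the weight
$$b(x,y)=\pi_n\,(f(y)-f(x))^{1-p}.$$

In the resulting path metric, $\rho(x)$ is the distance from $o$ to $x$, and balls are finite. Since $f(y)-f(x)\ge(\rho(y)-\rho(x))^{p'}$, we have $b(x,y)\rho(x,y)^p\le\pi_n$. Together with $d_{n+1}\pi_{n+1}=\pi_n$, this shows that $\rho$ is $p$-intrinsic.

The identity $d_{n+1}\pi_{n+1}=\pi_n$ also shows that $f$ is $p$-harmonic away from $o$. Let $h=f$ on one of the two branches at $o$, and $h=-f$ on the other. Then $h$ is $p$-harmonic everywhere, and $|h|=f$.

It remains to choose the numbers $d_n$ and the radii. Give generation $1$ the radii $1$ and $2$. Let $n\ge2$, and suppose that the generations before $n$ have been constructed. Let $M_n$ be the sum of $f^qm$ over them. Choose $R_n$ larger than all radii used so far, with $R_n^p\ge M_n$. Choose $d_n$ so large that $\pi_n\le R_n^{-\gamma}$. Give the vertices of generation $n$ distinct powers of $2$ larger than $2R_n$ as radii.

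A vertex $x$ of generation at least $n$ has $f(x)^qm(x)\le2\pi_n\rho(x)^\gamma$. The radii are distinct powers of $2$, and $\gamma>1$. So, for all $s>0$ and $n\ge2$,
$$v(s)\le M_n+4\pi_ns^\gamma\le R_n^p+4(s/R_n)^\gamma .$$
Define
$$V(r)=\sup_{t\ge1}t^{-\gamma}v(tr)=r^\gamma\sup_{s\ge r}s^{-\gamma}v(s).$$
Then $V\ge v$, the function $V$ is positive and nondecreasing, and $V(r)/r^\gamma$ is nonincreasing. Moreover $V(r)\le R_n^p+4(r/R_n)^\gamma$ for all $r>0$ and $n\geq2$. In particular $V$ is finite, and $V(r)\le(1+2^{\gamma+2})r^p$ on each of the disjoint intervals $[R_n,2R_n]$. Hence $\int^\infty(r/V(r))^\alpha dr=\infty$. ∎

### 5.3. Proof of Theorem 5

In each part we use the line associated with a sequence, in the normalized setting.

**(a)** Put $\sigma_0=1$ and $\delta_n=\min\{\sigma_n,\sigma_{n+1}\}^{-\alpha}$. Then $M:=\sum_n\delta_n<\infty$ and $b_n=\min\{\sigma_n,\sigma_{n+1}\}$. By (8), $s_n\le4\Phi(M)\sigma_n$ for $n\ge1$.

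Divide all weights by $4\Phi(M)$, so that $s_n\le\sigma_n$. Then add loops at $\pm n$ to raise $s_n$ to exactly $\sigma_n$. This is possible because $\Phi(f_n)>0$ for $n\ge1$. Neither operation affects distances or $p$-harmonicity.

**(b)** Since $\Phi$ is not admissible, $G(t)=\int_0^t\Phi(s+1)^{-\alpha}ds$ is an increasing homeomorphism of $[0,\infty)$. We build $(f_n)$ in stages. Stage $k\geq1$ has $N_k$ steps, and each of them raises $G(f_n)$ by $k/N_k$.

The value reached at the end of stage $k$ does not depend on $N_k$. As $G^{-1}$ is uniformly continuous on compact intervals, all steps of the stage have $\delta_n\le1$ once $N_k$ is large. For these steps,
$$\frac k{N_k}=\int_{f_n}^{f_{n+1}}\Phi(s+1)^{-\alpha}ds\le\delta_n\Phi(f_{n+1})^{-\alpha}.$$
Equivalently, $z_n:=\Phi(f_{n+1})b_n\le(N_k/k)^{p-1}$. So the sum of $z_n$ over stage $k$ is at most $N_k^pk^{1-p}$.

Take $N_k$ so large that the sum of $z_n$ over all earlier stages is also at most $N_k^pk^{1-p}$. For $k\ge2$ put $R=N_1+\dots+N_k-1$, so that $R\ge N_k$. By (8),
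$$v(R)\le4\sum_{n=0}^Rz_n\le8R^pk^{1-p}.$$
Letting $k\to\infty$ proves (b).

**(c)** Take $f_n=e^n-1$, a variant of [HJ, Example 4.1]. Then $\delta_n=(e-1)e^n$, and (8) gives $s_n\le4\Phi(e^n)\delta_{n-1}^{1-p}$ for $n\geq1$. Therefore
$$s_n^{-\alpha}\ge4^{-\alpha}\delta_{n-1}\Phi(e^n)^{-\alpha}\ge4^{-\alpha}e^{-1}\int_{e^n}^{e^{n+1}}\Phi(t)^{-\alpha}dt .$$
Summing over $1\le n\le N$ proves (c). ∎

For $p=2$ and $\Phi(t)=t\log^\eta(e+t)$ with $\eta\geq0$, the bound on $s_n$ in (c) gives $s_n=O(n^\eta)$. Hence $v(R)=O(R^{1+\eta})$, as claimed in Section 1.4.
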